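\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\bf R}}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\perm}{perm}
\newcommand{\brank}{\mathop{\text{{\rm b-rank}}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Bi-polynomial rank and determinantal complexity\\ by one column operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2015, Yabe bounded the determinantal complexity of a polynomial from below
by the bi-polynomial rank of its degree-$2k$ Taylor component at a zero.
The original proof uses clow sequences, a sign-reversing involution,
and an induction on the corank of the determinantal representation.
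We replace all three by a single column operation.
The argument works over every field and treats all coranks at once.
It also gives a stronger inequality, in which the bi-polynomial rank
is no longer divided by $2^{2k-2}$.
We include a short derivation of Yabe's consequence that the $d$ by $d$
permanent has determinantal complexity at least $(d-1)^2+1$ over the reals.
\end{abstract}

\section{Introduction}\label{sec_intro}
The permanent vs.\ determinant problem, which goes back to
Valiant~\cite{Valiant}, asks how large a matrix must be if its determinant is
to express the permanent $\perm_d$ of a $d\times d$ matrix of variables.
The same question can be asked of any polynomial.

Throughout, $K$ is an arbitrary field and $K[x]=K[x_1,\dots,x_D]$.
A {\em form} is a homogeneous polynomial, and $0$ counts as a form of every degree.
For $f\in K[x]$, we write $f^{(j)}$ for its homogeneous part of degree $j$.
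For $x_0\in K^D$, we put $f_{x_0}(x):=f(x+x_0)$.

\begin{df}
The {\em determinantal complexity} $\dc(p)$ of $p\in K[x]$ is the least $n$
for which $p=\det(Q)$ with some $n\times n$ matrix $Q$ whose entries are
polynomials of degree at most one.
\end{df}

Mignon and Ressayre~\cite{MR} obtained $\dc(\perm_d)\geq d^2/2$ in
characteristic zero from the Hessian of the permanent at one of its zeros.
Yabe~\cite{Yabe} extended their method from second derivatives to derivatives
of any even order, by means of the following rank.

\begin{df}[Yabe~\cite{Yabe}]
The {\em bi-polynomial rank} $\brank(f)$ of a form $f$ of degree $2k$ is the
least $N\geq 0$ for which $f=f_1g_1+\dots+f_Ng_N$ with forms $f_i,g_i$ of
degree $k$.
\end{df}

\begin{thm}[{Yabe~\cite[Theorem 1.5]{Yabe}}]\label{thm_yabe}
Let $p\in K[x]$, let $x_0\in K^D$ satisfy $p(x_0)=0$, and let $1\leq k\leq D$. Then
\[
\dc(p)\geq\frac{1}{2^{2k-2}}\brank(p_{x_0}^{(2k)})-2(k-1)D^{k-1}.
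\]
\end{thm}

\paragraph{Our contribution.}
We give a short proof of Theorem~\ref{thm_yabe}, in the following stronger form.

\begin{thm}\label{thm_main}
Let $p\in K[x]$, let $x_0\in K^D$ satisfy $p(x_0)=0$, and let $k\geq 1$. Then
\[
\dc(p)\geq\brank(p_{x_0}^{(2k)})-2k(k-1)D^{k-1}.
\]
\end{thm}

Theorem~\ref{thm_yabe} follows at once. Indeed, $1\leq k\leq 2^{2k-2}$, and hence
\[
\brank(p_{x_0}^{(2k)})\leq\dc(p)+2k(k-1)D^{k-1}
\leq 2^{2k-2}\bigl(\dc(p)+2(k-1)D^{k-1}\bigr).
\]

The idea is that a determinant lies in the ideal generated by any one of its
columns. One column operation makes all but a few entries of the first column
homogeneous of degree $k$, and expansion along that column then gives the
required sum of products. We never need to know what the cofactors are.

The case $k=1$ has the following consequence, which we also reprove.

\begin{cor}[{Yabe~\cite[Theorem 1.7]{Yabe}}]\label{cor_real}
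If $K=\RR$, then $\dc(\perm_d)\geq(d-1)^2+1$ for every $d\geq 1$.
\end{cor}

\paragraph{Related work.}
The proof in~\cite[Section 5]{Yabe} first treats representations whose value
at $x_0$ has corank one. It expands the determinant into cycle covers,
passes to the clow sequences of Mahajan and Vinay~\cite{MV} by a
sign-reversing involution, and sorts them by the length of one clow.
Larger coranks are handled by an induction that doubles the bound at each step,
and corank $2k$ is treated separately.
We keep two elementary ingredients of that proof, and prove them where they are
used: the diagonal normal form of the constant part, and the splitting of a
form by monomials. We know of no other earlier proof of
Theorem~\ref{thm_yabe} for $k\geq 2$.

The closest technique is that of Chatterjee, Kumar and Volk~\cite{CKV}.
They convert a determinantal representation of a homogeneous polynomial into a
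branching program, by expanding a Schur complement as a geometric series.
Our column operation is a truncation of the one that produces the first column
of this Schur complement, and the bound on the corank by the degree also
appears in their work.
Their argument extracts the lowest nonzero homogeneous part of the determinant,
which $p_{x_0}^{(2k)}$ need not be.
The point added here is that the truncated operation already gives an exact
ideal membership, which applies to all homogeneous parts.

For $k=1$, our argument reduces to a known one: a kernel vector of $Q(x_0)$
yields an affine subspace of codimension at most $\dc(p)$ on which $p$ vanishes.
See the proof of Theorem~1.2 in Ju~\cite{Ju} and the source cited there.
The bi-polynomial rank is the middle-degree case of the degree-restricted
strength of Gesmundo, Ghosal, Ikenmeyer and Lysikov~\cite{GGIL}.
Lower bounds for the permanent that are asymptotically much stronger than
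Corollary~\ref{cor_real} have recently been announced;
see~\cite[Section 1.1]{Ju} for an account.
We claim no new bound for the permanent.

\paragraph{Organization.}
Section~\ref{sec_basic} bounds the bi-polynomial rank in terms of generators
of an ideal. Section~\ref{sec_real} derives Corollary~\ref{cor_real} from
Theorem~\ref{thm_main}. Section~\ref{sec_proof} proves Theorem~\ref{thm_main},
and does not depend on Section~\ref{sec_real}.

\section{A basic property of b-rank}\label{sec_basic}

\begin{lem}\label{lem_ideal}
Suppose that $f\in K[x]$ lies in the ideal generated by forms $h_1,\dots,h_m$
of degrees $j_1,\dots,j_m\leq k$. Then
$\brank(f^{(2k)})\leq\sum_{i=1}^m D^{k-j_i}$.
\end{lem}
\begin{proof}
Write $f=\sum_i h_ig_i$, so that $f^{(2k)}=\sum_i h_i\,g_i^{(2k-j_i)}$.
Factoring a monomial of degree $k-j_i$ out of each term gives
$g_i^{(2k-j_i)}=\sum_\mu \mu\, g_{i,\mu}$.
Here $\mu$ runs over the at most $D^{k-j_i}$ monomials of degree $k-j_i$,
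and each $g_{i,\mu}$ is a form of degree $k$.
Thus $f^{(2k)}=\sum_{i,\mu}(h_i\mu)\,g_{i,\mu}$, and all factors have degree $k$.
\end{proof}

\section{The real permanent by b-rank: case $k=1$}\label{sec_real}
We use the zero of the permanent chosen in~\cite{MR,Yabe}.
In place of the computation of the signature of the Hessian in~\cite{Yabe},
we write down a subspace on which it is negative definite.

\begin{proof}[Proof of Corollary~\ref{cor_real}]
For $d\leq 2$ the claim is the degree bound $\dc(\perm_d)\geq d$.
Let $d\geq 3$, and write
\[
X=\begin{pmatrix}Y&a\\ b^{\top}&z\end{pmatrix},
\]
where $Y=(y_{i,j})$ has size $d-1$.
Let $J_d$ be the all-one matrix of size $d$, and let $\Sigma_d$ be obtained
from $J_d$ by changing the $(d,d)$ entry to $1-d$. Then
\[
\perm_d(\Sigma_d+X)=\perm_d(J_d+X)-d\,\perm_{d-1}(J_{d-1}+Y).
\]
The constant term is $d!-d\,(d-1)!=0$. The quadratic part is $(d-3)!\,q(X)$, where
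\[
q(X):=(d-2)E(X)-d\,E(Y)
\]
and $E$ is the sum of the products of all unordered pairs of entries lying in
different rows and different columns.
By Theorem~\ref{thm_main} with $k=1$, we have $\dc(\perm_d)\geq\brank(q)$.

Let $\rho_i$, $\gamma_j$ and $s$ be the row sums, the column sums and the total
sum of $Y$. Then
\begin{align*}
2E(Y)&=s^2-\sum_i\rho_i^2-\sum_j\gamma_j^2+\sum_{i,j}y_{i,j}^2,\\
E(X)&=E(Y)+zs+\sum_i a_i(s-\rho_i)+\sum_j b_j(s-\gamma_j)
+\Bigl(\sum_i a_i\Bigr)\Bigl(\sum_j b_j\Bigr).
\end{align*}
With a new variable $t$, substitute
\[
a_i=\frac{\rho_i+t}{d-2},\qquad b_j=\frac{\gamma_j-t}{d-2},\qquad
z=-\frac{(d-1)s}{(d-2)^2}.
\]
This makes $X$ a linear function of $(Y,t)$, and gives
\begin{align*}
q(X)&=-2E(Y)-\frac{(d-1)s^2}{d-2}
+\Bigl(2s^2-\sum_i\rho_i^2-\sum_j\gamma_j^2\Bigr)
+\frac{s^2-(d-1)^2t^2}{d-2}\\
&=-\sum_{i,j}y_{i,j}^2-\frac{(d-1)^2}{d-2}\,t^2 .
\end{align*}
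The last expression is negative definite in the $(d-1)^2+1$ variables $(Y,t)$.
If $q=\sum_{i=1}^N f_ig_i$ with linear forms $f_i,g_i$ and $N\leq(d-1)^2$,
then all the $f_i$, and hence $q$, would vanish at some nonzero real $(Y,t)$.
Therefore $\brank(q)\geq(d-1)^2+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}
For $1\leq r\leq n$, let $\Lambda$ be the $n\times n$ diagonal matrix whose
diagonal consists of $r$ zeros followed by $n-r$ ones.

\begin{prop}\label{prop_column}
Let $A$ be an $n\times n$ matrix of linear forms, and let $k\geq 1$.
Then $\det(A-\Lambda)$ lies in an ideal generated by $n$ forms of degree $k$
and $r$ forms of each of the degrees $1,\dots,k-1$.
\end{prop}
\begin{proof}
Let $e:=(1,0,\dots,0)^{\top}$, and define
\[
u_j:=(A\Lambda)^{j-1}Ae\quad(1\leq j\leq k),\qquad
v:=e+\Lambda(u_1+\dots+u_{k-1}).
\]
The entries of $u_j$ are forms of degree $j$.
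We have $Av=u_1+\dots+u_k$.
Since $\Lambda e=0$ and $\Lambda^2=\Lambda$, we also have
$\Lambda v=\Lambda(u_1+\dots+u_{k-1})$. Hence
\begin{equation}\label{eq_column}
(A-\Lambda)v=u_k+(I-\Lambda)(u_1+\dots+u_{k-1}).
\end{equation}
The first entry of $v$ is $1$, because the first row of $\Lambda$ is zero.
So replacing the first column of $A-\Lambda$ by the vector~\eqref{eq_column}
does not change the determinant. Expand the determinant along this column.
As $I-\Lambda$ keeps only the first $r$ coordinates, the result lies in the
ideal generated by the $n$ entries of $u_k$ and the first $r$ entries of each
of $u_1,\dots,u_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $n:=\dc(p)$, and let $p=\det(Q)$ be a representation of size $n$.
Write $Q(x+x_0)=L(x)+Q(x_0)$, where $L$ is a matrix of linear forms.
Since $p(x_0)=0$, the matrix $Q(x_0)$ has rank $n-r$ for some $r\geq 1$.
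Choose invertible matrices $S,T$ over $K$ with $SQ(x_0)T=-\Lambda$,
and put $A:=SLT$. Then
\[
p_{x_0}=\det(ST)^{-1}\det(A-\Lambda).
\]
The first $r$ rows of $A-\Lambda$ consist of linear forms, so every monomial of
$p_{x_0}$ has degree at least $r$.
If $r>2k$, then $p_{x_0}^{(2k)}=0$ and there is nothing to prove.
Otherwise, Proposition~\ref{prop_column} and Lemma~\ref{lem_ideal} give
\[
\brank(p_{x_0}^{(2k)})\leq n+r\sum_{j=1}^{k-1}D^{k-j}\leq n+2k(k-1)D^{k-1}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{CKV}
A.~Chatterjee, M.~Kumar and B.~L.~Volk.
Determinants vs.\ algebraic branching programs.
arXiv:2308.04599, 2023.

\bibitem{GGIL}
F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer and V.~Lysikov.
Degree-restricted strength decompositions and algebraic branching programs.
arXiv:2205.02149, 2022.

\bibitem{Ju}
J.-H.~Ju.
Lower bounds for determinantal complexity via affine linear subspaces and
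Hessian rank loci.
arXiv:2612.16495, 2026.

\bibitem{MV}
M.~Mahajan and V.~Vinay.
Determinant: combinatorics, algorithms, and complexity.
{\em Chicago Journal of Theoretical Computer Science}, Article 5, 1997.

\bibitem{MR}
T.~Mignon and N.~Ressayre.
A quadratic bound for the determinant and permanent problem.
{\em International Mathematics Research Notices}, 2004(79):4241--4253, 2004.

\bibitem{Valiant}
L.~G.~Valiant.
Completeness classes in algebra.
In {\em Proceedings of the 11th ACM Symposium on Theory of Computing},
pages 249--261, 1979.

\bibitem{Yabe}
A.~Yabe.
Bi-polynomial rank and determinantal complexity.
arXiv:1504.00151, 2015.

\end{thebibliography}
\end{document}
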